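# A Short Proof of Gal's Theorem on Normal Closures of Standard Parabolic Subgroups

Claude

*Autonomous unpublished manuscript*

2020 *Mathematics Subject Classification:* 20F55

> **Abstract:** Gal proved that the normal closure of a standard parabolic subgroup of a Coxeter group is a Coxeter group, and he computed its Coxeter matrix. We obtain both results at once by comparing two presentations.
>
> His two formulae for the growth series are derived as consequences.

## Introduction

The subject of this note is the main theorem of [G], namely Proposition 2.1 together with the Coxeter matrix of Corollary 3.1. We prove it in full, with no finiteness assumptions.

The proof in [G] uses the characterization of Coxeter systems by separation of the Cayley graph. The matrix is then found from Tits' solution of the word problem. Bonnafé and Dyer [BD] deduce the Coxeter property from the theorem on reflection subgroups [De, Dy], and they compute the matrix using Matsumoto's theorem and root systems.

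Here we define the expected Coxeter group abstractly, form a semidirect product, and check on generators that the result is the original group. The only fact needed about Coxeter groups is that $st$ has order $m_{st}$, and we recall its proof. We use no reduced words, no exchange condition and no faithful representation. Nor is a separate argument needed to distinguish generators or to show that a product has infinite order.

Recognizing a semidirect product from its presentation is a standard device. It is used for right-angled groups in [DJ], for even Artin groups in [BG], and in the twisting constructions of [MS, Ch. 8] and [PT]. The closest statement is the criterion of [BD, Th. 2.1] for an external semidirect product to be a Coxeter group. That criterion is deduced from Gal's theorem, whereas we use the external product to prove the theorem. I also recall a version of the decomposition in Vinberg's earlier paper [V], but I have not compared its proof.

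The main proof occupies Sections 1–3. Sections 4 and 5 derive the two growth formulae of [G], using classical results quoted there. The classification of commuting families, the formula for links and the polytope example of [G] are not treated.

## 1. Preliminaries

**Definition.** A *Coxeter matrix* on a set $S$ is a symmetric matrix $m$ with entries in $\{1,2,\dots,\infty\}$ such that $m_{st}=1$ if and only if $s=t$. Its *Coxeter group* is
$$W=\langle S\mid (st)^{m_{st}}=1\text{ whenever }m_{st}<\infty\rangle,$$
and $(W,S)$ is a *Coxeter system*. For $A\subset S$ we write $W_A$ for the subgroup generated by $A$, and we put $A^\perp=\{s\in S: m_{sa}=2\text{ for all }a\in A\}$.

The Cayley graph $C_W$ has vertex set $W$ and edges $\{w,ws\}$, *marked* by $s\in S$. Edges are two-element sets, so parallel edges are always identified. We put $\infty/2=\infty$.

**Lemma 1.1** [B, Ch. V, §4]. *For $s,t\in S$ the order of $st$ in $W$ is exactly $m_{st}$.*

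*Proof:* On the real vector space with basis $(e_s)_{s\in S}$ put
$$\langle e_s,e_t\rangle=-\cos(\pi/m_{st}),\qquad \sigma_s(v)=v-2\langle v,e_s\rangle e_s .$$
Each $\sigma_s$ is an involution. If $1<m_{st}<\infty$, the form is positive definite on the plane spanned by $e_s$ and $e_t$. The map $\sigma_s\sigma_t$ rotates this plane through $2\pi/m_{st}$ and fixes its orthogonal complement. If $m_{st}=\infty$, then $(\sigma_s\sigma_t)^ke_s=e_s+2k(e_s+e_t)$. So $s\mapsto\sigma_s$ is a representation of $W$ in which $st$ has order $m_{st}$. $\square$

## 2. The normal closure

From now on $T\subset S$ is such that **$m_{st}$ is even or $\infty$ for all $s\in S-T$ and $t\in T$.** Since $s$ and $t$ are conjugate when $m_{st}$ is odd, any subset of $S$ can be enlarged to such a $T$ without changing its normal closure.

Let $\overline{W_T}$ be the normal closure of $W_T$, and put
$$U=W_{S-T},\qquad U_t=W_{\{t\}^\perp-T},\qquad S_T=\{utu^{-1}: u\in U,\ t\in T\}.$$

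**Theorem 2.1** [G, Prop. 2.1].

1. *There is a homomorphism $\phi_T\colon W\to U$ which is the identity on $U$ and trivial on $W_T$.*
2. *Its kernel is $\overline{W_T}$, so $W=\overline{W_T}\rtimes U$.*
3. *The set $S_T$ generates $\overline{W_T}$.*
4. *Collapsing the edges of $C_W$ marked by $S-T$ gives the Cayley graph of $(\overline{W_T},S_T)$.*
5. *The pair $(\overline{W_T},S_T)$ is a Coxeter system.*

*Proof:* **A Coxeter matrix.** The group $U$ acts on the disjoint union
$$X=\bigsqcup_{t\in T}U/U_t .$$
Let $[t]$ be the trivial coset in $U/U_t$. For $x=u\cdot[t]$ put $\bar x=utu^{-1}$. This is well defined because $U_t$ commutes with $t$, and we have $\overline{u\cdot x}=u\bar xu^{-1}$ for all $u\in U$ and $x\in X$.

Call $x,y\in X$ *linked* if $\{x,y\}$ is a $U$-translate of $\{[t],[t']\}$ or of $\{[t],s\cdot[t]\}$, where $s\in S-T$ and $t,t'\in T$ (possibly $t=t'$). Define
$$n_{xy}=\begin{cases}\text{the order of }\bar x\bar y\text{ in }W&\text{if }x,y\text{ are linked},\\ \infty&\text{otherwise.}\end{cases}$$
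The matrix $n$ is symmetric and $U$-invariant, and $n_{xx}=1$. Since $t(sts)=(ts)^2$, Lemma 1.1 gives
$$n_{[t],[t']}=m_{tt'},\qquad n_{[t],\,s\cdot[t]}=m_{st}/2. \tag{2.2}$$
The first number is $1$ only if $t=t'$, and the second only if $s\in U_t$. So $n_{xy}=1$ forces $x=y$, and $n$ is a Coxeter matrix on $X$.

Let $N$ be its Coxeter group. As $n$ is invariant, $U$ acts on $N$, and we may form $G=N\rtimes U$. In $G$ we have $uxu^{-1}=u\cdot x$. Hence $G$ is generated by $S-T$ and the elements $[t]$.

**Two homomorphisms.** By the definition of $n$, the map $x\mapsto\bar x$ extends to a homomorphism $N\to W$. It is $U$-equivariant, so together with the inclusion $U\subset W$ it defines a homomorphism $\alpha\colon G\to W$.

In the other direction, put $\beta(s)=s$ for $s\in S-T$ and $\beta(t)=[t]$ for $t\in T$. The relations of $W$ within $S-T$ hold in $U$. Those within $T$ hold in $N$ by (2.2). For $s\in S-T$ and $t\in T$ with $m_{st}<\infty$, (2.2) gives
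$$([t]\,s)^{m_{st}}=\big([t]\,(s\cdot[t])\big)^{m_{st}/2}=1 .$$
Thus $\beta$ extends to a homomorphism $W\to G$. Both $\alpha\beta$ and $\beta\alpha$ fix generators, so **$\alpha$ is an isomorphism**.

**Conclusion.** The projection $G\to U$ gives (1). Its kernel $N$ is generated by conjugates of the elements $[t]$, so it is their normal closure. Hence $\alpha$ carries $(N,X)$ onto $(\overline{W_T},S_T)$, which gives (2), (3) and (5).

For (4), write each vertex of $C_W$ uniquely as $gu$ with $g\in\overline{W_T}$ and $u\in U$. The edges marked by $S-T$ connect exactly the vertices within each coset $gU$, so this coset collapses to one vertex $g$. The edge at $gu$ marked by $t\in T$ ends at $g(utu^{-1})u$, so it becomes $\{g,\,g\,utu^{-1}\}$. These are precisely the edges of the Cayley graph of $(\overline{W_T},S_T)$. $\square$

## 3. The Coxeter matrix

The matrix of $(\overline{W_T},S_T)$ is $n$. It only remains to express it by double cosets.

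**Corollary 3.1** [G, Cor. 3.1]. *Let $\tau_i=w_it_iw_i^{-1}$ with $w_i\in U$ and $t_i\in T$ for $i=1,2$, and let $D=U_{t_1}w_1^{-1}w_2U_{t_2}$. Then $\tau_1=\tau_2$ if and only if $t_1=t_2$ and $1\in D$. For $\tau_1\ne\tau_2$,*
$$m_{\tau_1\tau_2}=\begin{cases}m_{t_1t_2}&\text{if }t_1\neq t_2\text{ and }1\in D,\\ m_{st_1}/2&\text{if }t_1=t_2\text{ and }D\text{ contains some }s\in S-T,\\ \infty&\text{otherwise.}\end{cases}$$

*Proof:* Put $x_i=w_i\cdot[t_i]$. Since $\alpha$ is an isomorphism, Lemma 1.1 applied to $(N,X)$ shows that $\tau_1\tau_2$ has order $n_{x_1x_2}$. In particular $\tau_1=\tau_2$ if and only if $x_1=x_2$, which is the first claim.

For $v\in U$, the ordered pair $(x_1,x_2)$ is a translate of $([t_1],v\cdot[t_2])$ if and only if $v\in D$. Also, $s$ interchanges $[t]$ and $s\cdot[t]$. So the first two cases list exactly the linked pairs with $x_1\neq x_2$, and (2.2) gives the values. $\square$

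*Note:* In [G] the cases are stated using the unique shortest element of $D$. This element is $1$ in the first case. It is $s$ in the second, since there $1\notin D$.

## 4. Growth series

Let $\varphi$ assign an indeterminate to each element of $S$. Call $\varphi$ *allowable* if conjugate generators receive the same indeterminate. The *monomial* of a word is the product of the values of $\varphi$ on its letters.

By Tits' theorem [T], any word can be transformed into any reduced word for the same element by braid moves and deletions of subwords $ss$. For allowable $\varphi$, braid moves preserve the monomial. So all reduced words for $w$ have the same monomial $w_\varphi$, and *it divides the monomial of every word for $w$*. The *growth series* is $W_\varphi(\mathbf x)=\sum_{w\in W}w_\varphi$.

Fix an allowable $\varphi$ with $\varphi^{-1}(x_0)=S-T$. Then $\varphi_T(utu^{-1})=\varphi(t)$ defines an allowable function on $S_T$.

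**Theorem 4.1** (cf. [G, Prop. 4.1, Th. 4.4] and [BD, §1]). *For $g\in\overline{W_T}$ and $u\in U$ we have $(gu)_\varphi|_{x_0=1}=g_{\varphi_T}$. Hence, if $S$ and $U$ are finite,*
$$W_\varphi(\mathbf x)|_{x_0=1}=\#U\cdot(\overline{W_T})_{\varphi_T}(\mathbf x).$$

*Proof:* Use Theorem 2.1(4). A path from $1$ to $gu$ in $C_W$ collapses to a path from $1$ to $g$. Conversely, every path from $1$ to $g$ lifts to a path from $1$ to $gu$, because the collapsed subgraphs are connected. Both operations preserve the monomial up to a power of $x_0$. Applying them to shortest paths, we see that $(gu)_\varphi|_{x_0=1}$ and $g_{\varphi_T}$ divide each other. Summing over $g$ and $u$ gives the second claim. $\square$

## 5. The f-polynomial in the right-angled case

Assume that $S$ and $U$ are finite and that $\overline{W_T}$ is *right-angled*, that is, all $n_{xy}$ lie in $\{1,2,\infty\}$. By (2.2) this means that $m_{tt'}\in\{1,2,\infty\}$ and $m_{st}\in\{2,4,\infty\}$ for $t,t'\in T$ and $s\in S-T$. The *f-polynomial* of the nerve of $\overline{W_T}$ is
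$$f(\mathbf x)=\sum_\sigma\prod_{\tau\in\sigma}\varphi_T(\tau),$$
where $\sigma$ runs over the sets of pairwise commuting elements of $S_T$, including the empty set.

We use the classification of finite Coxeter groups [B, Ch. VI, §4] and Steinberg's formula in several variables ([S, Prop. 26], [Da, §17.1]). The formula holds for every Coxeter system of finite rank with an allowable $\varphi$, and reads
$$\frac1{W_\varphi(\mathbf x)}=\sum_{A\subset S,\ \#W_A<\infty}\frac{(-1)^{\#A}}{(W_A)_\varphi(\mathbf x^{-1})}. \tag{5.1}$$
For a finite parabolic $W_K$, setting all variables equal to $1$ gives
$$\frac1{\#W_K}=\sum_{R\subset K}\frac{(-1)^{\#R}}{\#W_R}. \tag{5.2}$$

**Definition.** A Dynkin diagram of type $B_k$, $k\ge1$, is a path $s_1,\dots,s_k$ whose first edge has label $4$ and whose other edges have label $3$. Call $\Sigma\subset S$ a *$B$-set* if each component of its diagram is of some type $B_k$ and meets $T$ exactly in $s_1$. For $t\in\Sigma\cap T$ let $k(t)$ be the size of the component of $t$. Put $\Sigma_0=\Sigma^\perp-T$.

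**Theorem 5.3** [G, Th. 6.6]. *With the sum taken over all $B$-sets,*
$$f(\mathbf x)=\sum_\Sigma\,[U:W_{\Sigma_0}]\prod_{t\in\Sigma\cap T}\frac{\varphi(t)^{k(t)}}{k(t)!}.$$

*Proof:* Let $W_A$ be finite, and let $\Sigma$ be the union of the components of $A$ that meet $T$. Every edge of $A$ at a vertex of $T$ has label $4$ and leads to $S-T$. A connected diagram of finite type with a label $4$ is $B_k$ or $F_4$, and every vertex of $F_4$ lies on an edge with label $3$. It follows that $\Sigma$ is a $B$-set and that $A=\Sigma\sqcup R$ with $R\subset\Sigma_0$. Conversely, since $U$ is finite, each such pair $(\Sigma,R)$ comes from exactly one $A$ with $W_A$ finite.

The group of type $B_k$ is $(\mathbb Z/2)^k\rtimes\mathfrak S_k$, and the conjugates of $t=s_1$ are the $k$ sign changes. By Theorem 4.1 its growth series at $x_0=1$ is $k!\,(1+\varphi(t))^k$. Therefore
$$(W_A)_\varphi(\mathbf x)|_{x_0=1}=\#W_R\prod_{t\in\Sigma\cap T}k(t)!\,(1+\varphi(t))^{k(t)}.$$

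We may put $x_0=1$ in (5.1). Indeed, no denominator vanishes, and by Theorem 4.1 each coefficient of $W_\varphi$, as a series in the other variables, is a polynomial in $x_0$. Using Theorem 4.1 on the left side, we get
$$\frac1{\#U\cdot(\overline{W_T})_{\varphi_T}(\mathbf x)}=\sum_\Sigma\Bigg(\sum_{R\subset\Sigma_0}\frac{(-1)^{\#R}}{\#W_R}\Bigg)\prod_{t\in\Sigma\cap T}\frac1{k(t)!}\left(\frac{-\varphi(t)}{1+\varphi(t)}\right)^{k(t)}.$$
By (5.2) the inner sum equals $1/\#W_{\Sigma_0}$. On the other hand, (5.1) for the right-angled system $(\overline{W_T},S_T)$ reads
$$\frac1{(\overline{W_T})_{\varphi_T}(\mathbf x)}=f\left(\frac{-\mathbf x}{1+\mathbf x}\right).$$
The substitution $x\mapsto-x/(1+x)$ is its own inverse, so comparing the two expressions proves the claim. $\square$

## 6. An Example

Let $S=\{t,s,t'\}$ with $m_{st}=m_{st'}=4$ and $m_{tt'}=2$. Then $W$ is the reflection group of an isosceles right triangle. Take $T=\{t,t'\}$, so that $U=\{1,s\}$ and $U_t=U_{t'}=\{1\}$.

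The set $X$ has four elements. The linked pairs of distinct elements are the consecutive pairs in the cycle
$$[t],\quad [t'],\quad s\cdot[t'],\quad s\cdot[t],$$
and each has exponent $2$. Thus $\overline{W_T}$ is the reflection group of a square.

The $B$-sets are $\emptyset$, $\{t\}$, $\{t'\}$, $\{t,t'\}$, $\{t,s\}$ and $\{t',s\}$. With $\varphi(t)=x$ and $\varphi(t')=y$, Theorem 5.3 gives
$$f=1+2x+2y+2xy+x^2+y^2,$$
which counts the faces of this cycle.
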